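\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Heat kernel estimates for symmetric jump processes\\ in arbitrary exterior open sets, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider symmetric pure jump Markov processes on $\R^d$ whose jumping kernels are measurable and comparable to
$$|x-y|^{-d}\phi(|x-y|)^{-1}\psi(|x-y|)^{-1},$$
where $\phi$ has scaling indices in $(0,2)$ and $\psi$ is a damping factor of exponential order $\beta\in[0,\infty]$. We prove sharp two-sided large time estimates for the heat kernel of such a process killed on an arbitrary non-polar compact set. Earlier estimates for this class required transience, $\phi(r)=r^\alpha$, a H\"older condition on the kernel and a $C^{1,\eta}$ boundary, and for $\beta>1$ they were sharp only in connected sets. We remove all of these restrictions. In the recurrent case the estimates contain an additional factor, which is logarithmic in the critical dimension. When $d=1$ and $\beta>0$, the usual factorization through survival probabilities fails, and we find the estimate that replaces it. Green function estimates in exterior $C^{1,\eta}$ open sets follow in every dimension.
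\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of the transition density $p_D(t,x,y)$ of a symmetric jump process killed on leaving an \emph{exterior open set} $D$, by which we mean any open subset of $\R^d$ with compact complement.

For bounded times, Dirichlet heat kernels of jump processes are well understood. Explicit estimates in smooth open sets were found for the fractional Laplacian in \cite{CKS} and for operators with variable coefficients in \cite{KK,GKK,SW}. In $\kappa$-fat open sets there are factorizations in terms of survival probabilities \cite{BGR1,CKS9,CKSV}. For large times, exterior $C^{1,1}$ open sets were treated in \cite{CT} for transient stable processes, in \cite{BGR1} for all isotropic stable processes, and in \cite{CKS7} for relativistic stable processes with $d\ge3$. Unimodal L\'evy processes were studied in \cite{BGR3}, which concentrates on the transient case and leaves recurrent cases on the line open. A class of L\'evy processes on the line that hit points is covered by \cite{GR}. For processes that are not translation invariant, the closest result is that of K.-Y.~Kim \cite{Kim}, which we recall after describing the setting.

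Let $d\ge1$. Let $\phi$ be a continuous, strictly increasing function on $[0,\infty)$ with $\phi(0)=0$ and $\phi(1)=1$. We assume that, for some $0<\alpha_1\le\alpha_2<2$ and $L_0\ge1$,
$$L_0^{-1}(\rho/r)^{\alpha_1}\le \phi(\rho)/\phi(r)\le L_0(\rho/r)^{\alpha_2},\qquad 0<r\le\rho .$$
Let $\beta\in[0,\infty]$, and let $\psi$ be non-decreasing, with $\psi=1$ on $[0,1]$ and $L_1e^{\gamma_1r^\beta}\le\psi(r)\le L_2e^{\gamma_2r^\beta}$ for $r>1$. Here $L_i,\gamma_i>0$, and for $\beta=\infty$ the condition means that $\psi=\infty$ on $(1,\infty)$. Put
$$j(r):=\frac1{r^d\phi(r)\psi(r)},\qquad J(x,y):=\kappa(x,y)j(|x-y|),$$
where $\kappa$ is a symmetric \emph{measurable} function with $L_3^{-1}\le\kappa\le L_3$. Note that $j$ is non-increasing.

Let $Y$ be the Hunt process of the regular Dirichlet form $\frac12\iint(u(x)-u(y))^2J(x,y)\,dxdy$ on $L^2(\R^d)$. By \cite{CK2,CKK3}, it is conservative, can start from every point, and has a continuous transition density $p(t,x,y)$. Its jumps obey the L\'evy system formula: if $S$ is a stopping time and $F\ge0$ satisfies $F(s,z,z)=0$, then
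\begin{equation}\label{levy}
\E_x\sum_{s\le S}F(s,Y_{s-},Y_s)=\E_x\int_0^S\!\!\int_{\R^d}F(s,Y_s,z)J(Y_s,z)\,dz\,ds .
\end{equation}

The space-time scaling of $Y$ is described by
$$\Phi(r):=\begin{cases}\phi(r)&\text{if }\beta=0\text{ or }r\le1,\\ r^2&\text{if }\beta>0\text{ and }r>1,\end{cases}
\qquad r_t:=\Phi^{-1}(t),\qquad q(t,r):=r_t^{-d}\wedge\frac{t}{r^d\Phi(r)} .$$
For $a>0$, set $\Psi_a:=q$ if $\beta=0$. If $\beta>0$, set $\Psi_a(t,r):=t^{-d/2}e^{-aI(t,r)}$, where
$$I(t,r):=\begin{cases}(r^2/t)\wedge r^\beta&\text{if }\beta\in(0,1],\\
(r^2/t)\wedge r\bigl(1+\log^+(r/t)\bigr)^{1-1/\beta}&\text{if }\beta\in(1,\infty].\end{cases}$$
Two-sided estimates of $p$ for all times are proved in \cite[Theorem 1.2]{CK2} and \cite[Theorems 1.2 and 1.4, and the corrigendum]{CKK3}; see also \cite[Theorem 1.2]{GKK}. We use only the following parts of them. There is $c\ge1$ such that
\begin{align}
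&c^{-1}\Psi_c(t,|x-y|)\le p(t,x,y)\le c\,\Psi_{1/c}(t,|x-y|)&&\text{if }t\ge1,\label{F1}\\
&p(t,x,y)\le c\,\Psi_{1/c}(1,|x-y|)&&\text{if }t\le1\le|x-y|,\label{F2}\\
&c^{-1}r_t^{-d}\,{\bf 1}_{\{|x-y|\le r_t\}}\le p(t,x,y)\le c\,|x-y|^{-d}&&\text{if }t>0.\label{F3}
\end{align}

For an open set $U$, write $\delta_U(x):=\operatorname{dist}(x,U^c)$ and $\tau_U:=\inf\{t>0:Y_t\notin U\}$. The killed process $Y^U$ has the transition density
\begin{equation}\label{hunt}
p_U(t,x,y)=p(t,x,y)-\E_x[p(t-\tau_U,Y_{\tau_U},y);\tau_U<t],
\end{equation}
which is symmetric and continuous on $(0,\infty)\times U\times U$; see \cite[Section 1]{GKK}.

Kim \cite{Kim} works under the following regularity hypothesis.
\begin{description}
\item[(R)] $\phi(r)=r^\alpha$; there are $L_4>0$ and $\varrho>\alpha/2$ such that $|\kappa(x,y)-\kappa(x,x)|\le L_4|x-y|^\varrho$ for $|x-y|<1$; and $D\ne\R^d$ is an exterior $C^{1,\eta}$ open set with $\eta\in(\alpha/2,1]$.
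\end{description}
For $d=1$, the last condition means that $D^c$ is a finite union of non-degenerate compact intervals. Under (R), put $\alpha_*:=\alpha$ if $\beta=0$ and $\alpha_*:=2$ if $\beta>0$. Assuming also the transience condition $d>\alpha_*$, \cite[Theorem 1.2]{Kim} bounds $p_D(t,x,y)$ from above, for $t\ge T$, by
\begin{equation}\label{kim}
c\,(1\wedge\delta_D(x))^{\alpha/2}(1\wedge\delta_D(y))^{\alpha/2}\,\Psi_a(t,|x-y|).
\end{equation}
It gives a lower bound of the same form if $\beta\le1$, if $|x-y|<4/5$, or if both points lie in the unbounded component of $D$. The lower bounds given there in the other cases decay exponentially in $t$, so they do not match \eqref{kim}.

Our aim is to obtain matching bounds without (R) and without transience. The statement needs three notions. The first is the local boundary factor
$$\theta(x):=\E_x[\tau_D\wedge1].$$
The second measures the long range effect of $D^c$. Define
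\begin{equation}\label{defh}
\ell(t):=1+\int_1^{t\vee1}r_s^{-d}\,ds,\qquad V(r):=\ell(\Phi(r)),\qquad h(t,x):=1\wedge\frac{V(|x|)}{\ell(t)},
\end{equation}
and
$$H(t,x,y):=\begin{cases}t^{-1/2}\bigl(h(t,x)\vee h(t,y)\bigr)&\text{if }d=1,\ \beta>0\text{ and }xy<0,\\ h(t,x)h(t,y)&\text{otherwise.}\end{cases}$$
By \eqref{F1}, $Y$ is transient exactly when $\ell$ is bounded. In that case $H$ is bounded above and below by positive constants.

The third notion replaces connected components. If $\beta<\infty$, an open set $U$ has a single \emph{class}, namely $U$. If $\beta=\infty$, two points belong to the same class of $U$ when they can be joined by a finite sequence in $U$ whose steps are shorter than $1$. Classes are open and relatively closed in $U$.

The set $D^c$ is \emph{polar} if $\P_x(\tau_D<\infty)=0$ for every $x$. Then $p_D=p$, so we exclude this case.

\begin{thm}\label{T:main}
Let $d\ge1$, $\beta\in[0,\infty]$ and $T>0$. Let $D\subset\R^d$ be any open set whose complement is compact and not polar. There is $c\ge1$ such that the following hold for all $t\ge T$.
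\begin{description}
\item{\rm(1)} If $x,y$ belong to the same unbounded class of $D$ (when $\beta<\infty$, for all $x,y\in D$), then
$$c^{-1}\Psi_c(t,|x-y|)\le\frac{p_D(t,x,y)}{\theta(x)\theta(y)H(t,x,y)}\le c\,\Psi_{1/c}(t,|x-y|)$$
and
$$c^{-1}\theta(x)h(t,x)\le\P_x(\tau_D>t)\le c\,\theta(x)h(t,x).$$
\item{\rm(2)} If $\beta=\infty$ and $x,y$ belong to the same bounded class $\Omega$ of $D$, then
$$c^{-1}e^{-\lambda_\Omega t}\theta(x)\theta(y)\le p_D(t,x,y)\le c\,e^{-\lambda_\Omega t}\theta(x)\theta(y),$$
where $\lambda_\Omega>0$ is the principal Dirichlet eigenvalue of $\Omega$.
\item{\rm(3)} If $\beta=\infty$ and $x,y$ belong to different classes of $D$, then $p_D(t,x,y)=0$.
\end{description}
\end{thm}

The constant depends on $T$, $Y$ and $D$. If $\beta<\infty$, it depends only on $T,d,\phi,\psi,L_3$, a radius $R\ge1$ with $D^c\subset B(0,R)$, and a lower bound for
$$\pi_D:=\inf_{|z|\le1}\P_z(\tau_D\le2).$$
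By \eqref{F1}, $\pi_D$ is at least a constant multiple, depending on $R$, of the Lebesgue measure of $D^c$.

Taking $t=1$ shows that $\theta(x)^2$ is comparable to $p_D(1,x,x)$. Thus Theorem \ref{T:main} turns any small time estimate in an exterior open set into an explicit large time estimate. With \cite{KK} we obtain the following.

\begin{cor}\label{C:smooth}
Assume {\rm(R)}. For every $d\ge1$, Theorem \ref{T:main} holds with $\theta(x)$ replaced by $(1\wedge\delta_D(x))^{\alpha/2}$ and $h(t,x)$ replaced by
$$1\quad\text{if }d>\alpha_*,\qquad 1\wedge\frac{\log(e+|x|)}{\log(e+t)}\quad\text{if }d=\alpha_*,\qquad\Bigl(1\wedge\frac{1+|x|}{t^{1/\alpha_*}}\Bigr)^{\alpha_*-1}\quad\text{if }d=1<\alpha_* .$$
\end{cor}

For $d>\alpha_*$ this recovers \eqref{kim} and shows that it is sharp for all $x,y\in D$ whenever $\beta<\infty$. To our knowledge, the case $d=\alpha_*=2$ is new even for the relativistic stable process outside a disc. General $\phi$ produce other rates. For example, if $d=1$, $\beta=0$ and $\phi(r)$ is of order $r/\log r$ at infinity, then the survival probability is of order $1/\log\log t$.

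The case $d=1$, $\beta>0$ is different from all others. Suppose that $D$ has one unbounded class, that $t$ is large, and that $x=-y=\sqrt t$. Then $p_D(t,x,y)$ is of order $t^{-1}$, whereas $\P_x(\tau_D>t)\P_y(\tau_D>t)p(t,x,y)$ is of order $t^{-1/2}$. So the factorization known for stable processes fails, although $Y$ can jump over $D^c$.

Integration in time gives the Green function $G_D(x,y):=\int_0^\infty p_D(t,x,y)\,dt$. The next result extends \cite[Corollary 1.4]{Kim}, where $D$ is connected and $d>\alpha_*$.

\begin{cor}\label{C:green}
Assume {\rm(R)}. For distinct $x,y$ in the same unbounded class of $D$, put $r:=|x-y|$ and $\bar\delta:=[(1\wedge\delta_D(x))(1\wedge\delta_D(y))]^{1/2}$. Then $G_D(x,y)$ is bounded above and below by constant multiples of $g+\bar\delta^{\alpha}\Lambda$, where
$$g:=\begin{cases}r^{\alpha-d}(1\wedge\bar\delta/r)^\alpha&\text{if }d>\alpha,\\ \log(1+\bar\delta/r)&\text{if }d=\alpha=1,\\ \bar\delta^{\alpha-1}(1\wedge\bar\delta/r)&\text{if }d=1<\alpha,\end{cases}
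\qquad
\Lambda:=\begin{cases}(1+r)^{\alpha_*-d}&\text{if }d>\alpha_*,\\ \log(e+|x|\wedge|y|)&\text{if }d=\alpha_*,\\ 1&\text{if }d=1,\ \beta>0,\ xy<0,\\ (1+|x|\wedge|y|)^{\alpha_*-1}&\text{otherwise.}\end{cases}$$
\end{cor}

The form of $h$ has a precedent in the work of Grigor'yan and Saloff-Coste \cite{GS} on Brownian motion outside a compact subset of a manifold. For lattice random walks killed on a finite set, Uchiyama \cite{U1,U2} obtained precise asymptotics, including the planar logarithms and the different behavior on opposite sides of the set in dimension one. These works rely on locality and on translation invariance, respectively.

The method of \cite{CKS7,Kim} starts from the fact that a transient process started far from $D^c$ is unlikely ever to hit it. We proceed differently, and use neither barrier functions nor Harnack inequalities. We first estimate the probability of reaching a fixed annulus from far away. By symmetry, this bounds from below the mass that escapes from the annulus, and a last exit argument in the manner of Dvoretzky and Erd\H{o}s \cite{DE} bounds the same mass from above. Comparing the two bounds at an intermediate time determines the survival probability at every scale. We also use several known devices: chaining as in \cite{CKK3,Kim}, the one-jump lower bound and the exit decomposition of \cite{BGR1,BGR3}, and, in Lemma \ref{L:bdry}, an idea from proofs of intrinsic ultracontractivity in arbitrary bounded sets \cite{Ku,Gr}.

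Section 2 contains the interior lower bounds. They come first because our upper bounds, proved in Section 3, depend on them. Section 4 gives the full lower bounds and completes the proof of Theorem \ref{T:main}. The corollaries are proved in Section 5.

Constants $c,C,c_1,\dots$ are positive and may change from one proof to the next, and $c,C$ also from line to line. We write $f\lesssim g$ for $f\le cg$, and $f\asymp g$ if also $g\lesssim f$. In such inequalities, \emph{$\Psi$ without a subscript stands for $\Psi_a$ with some constant $a>0$, which may differ at each occurrence}. The Markov property gives relations between densities for almost every $y$. The bounds we deduce from them extend to every $y$ by continuity.

\section{Interior lower bound estimates}

We begin with properties of the comparison functions. The definition of $\Phi$ gives
\begin{equation}\label{scal}
(\rho/r)^{\alpha_1}\lesssim\Phi(\rho)/\Phi(r)\lesssim(\rho/r)^2,\qquad0<r\le\rho .
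\end{equation}
If $\beta>0$, then $I(t,r)$ is non-increasing in $t$ and non-decreasing in $r$, and
\begin{equation}\label{I1}
I(t/2,2r)\le8I(t,r),\qquad\text{hence}\qquad I(t,r+r')\le8I(t,r)+8I(t,r').
\end{equation}
With $b:=\beta\wedge1$, we also have
\begin{equation}\label{I2}
(r/\sqrt t)^b-1\le I(t,r)\le r^2/t,\qquad t\ge1 .
\end{equation}

\begin{lemma}\label{L:Psi}
Let $a>0$ and $m\ge1$ be fixed, and let $s,t\ge1$.
\begin{description}
\item{\rm(1)} $\Psi_a(t,r)\lesssim q(t,r)\le r^{-d}$ and $\int_{\R^d}q(t,|z|)\,dz\lesssim1$.
\item{\rm(2)} There is $C=C(m)$ such that, if $t/m\le s\le mt$ and $r'\le m(r+r_t)$, then $q(t,r)\lesssim q(s,r')$ and $\Psi_{Ca}(t,r)\lesssim\Psi_a(s,r')$. In particular, $\Psi_a(t,r)\asymp r_t^{-d}$ for $r\le mr_t$.
\item{\rm(3)} If $r\ge r_t$, then $tj(r)+\sup\{p(u,x,y):u\le t,\ |x-y|\ge r\}\lesssim\Psi(t,r)$.
\end{description}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{scal}--\eqref{I2} and $q(t,r)\asymp t(r+r_t)^{-d}/\Phi(r+r_t)$. For $\beta=0$, part (3) is immediate from \eqref{F1} and \eqref{F2}. Let $\beta>0$. For $1\le u\le t$, \eqref{I2} gives
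$$\Psi_a(u,r)\lesssim u^{-d/2}e^{-\frac a2(r/\sqrt u)^b}e^{-\frac a2I(t,r)}\lesssim r^{-d}e^{-\frac a2I(t,r)}\le\Psi_{a/2}(t,r).$$
Together with \eqref{F1} and \eqref{F2}, this bounds the supremum. If $\beta<\infty$, then $I(t,r)\le r^\beta$ and $tj(r)\lesssim r^{2-d}e^{-\gamma_1r^\beta}\lesssim t^{-d/2}e^{-\gamma_1r^\beta/2}$. If $\beta=\infty$, then $j(r)=0$ unless $r=t=1$.
\end{proof}

\begin{lemma}\label{L:ell}
There is $c$ such that, for $1\le s\le t$ and $m\ge1$,
\begin{gather}
t\,r_t^{-d}\le\ell(t)\le c\,(t/s)^{1/2}\ell(s),\qquad\int_0^t\frac{du}{\ell(u)}\le\frac{c\,t}{\ell(t)},\label{ell1}\\
\int_{|z|\ge mr_t}q(t,|z|)\,dz\le\int_{|z|\ge mr_t}q(t,|z|)\frac{V(|z|)}{\ell(t)}\,dz\le c\,m^{-\alpha_1/2}.\label{ell2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality holds because $r_u^{-d}$ is decreasing and $r_1=1$. By \eqref{scal}, $r_u^{-d}\lesssim(s/u)^{1/2}r_s^{-d}$ for $u\ge s$. Hence $\ell(t)-\ell(s)\lesssim(t/s)^{1/2}s\,r_s^{-d}\le(t/s)^{1/2}\ell(s)$. This proves the second inequality, and the third follows by integration. For $|z|\ge r_t$ we now have $1\le V(|z|)/\ell(t)\lesssim(\Phi(|z|)/t)^{1/2}$. So the middle integrand in \eqref{ell2} is at most $c|z|^{-d}(r_t/|z|)^{\alpha_1/2}$.
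\end{proof}

In particular, $\ell$ and $V$ are doubling, and $h(s,x)\asymp h(t,x)$ when $s\asymp t$. We use these facts, and Lemma \ref{L:Psi}(1)--(2), without further mention.

Let $U$ be open. By \eqref{F3} and \eqref{hunt}, $p_U(s,z,w)\ge c^{-1}r_s^{-d}-c\,\delta_U(w)^{-d}$ if $|z-w|\le r_s$. We can therefore fix $M\ge2$ such that $p_U(s,z,w)\gtrsim r_s^{-d}$ whenever $|z-w|\le r_s$ and $\delta_U(w)\ge Mr_s$. Apply the semigroup property with $s=t/n$, integrating over the balls $B(x_i,r_s/3)$. This gives $c_0\in(0,1)$ such that, for all $t>0$ and $n\ge1$,
\begin{equation}\label{chain}
p_U(t,x_0,x_n)\ge c_0^n\,r_t^{-d}\quad\text{if }\ |x_i-x_{i+1}|\le r_{t/n}/3\ \text{ and }\ \delta_U(x_i)\ge(M+1)r_{t/n}\ \text{ for all }i.
\end{equation}

\begin{lemma}\label{L:jump}
For each $a\in(0,1/3]$ there is $c>0$ such that, for every open $U$, every $t>0$ and all $x,y$ with $\delta_U(x)\wedge\delta_U(y)\ge ar_t$,
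$$\P_x(\tau_U>t)\ge c\qquad\text{and}\qquad p_U(t,x,y)\ge c\Bigl(r_t^{-d}\wedge t\,j\bigl((1+2a)|x-y|\bigr)\Bigr).$$
\end{lemma}

\begin{proof}
By \eqref{scal}, there are $n\ge1$ and $\eps\in(0,1)$, depending on $a$, such that $(M+2)r_{t/n}\le ar_t$ and $\eps r_t\le r_{t/n}/3$ for all $t$. Take $x_0=\dots=x_{n-1}=x$ and $x_n=z$ in \eqref{chain}. We get $p_U(t,x,z)\ge c_0^nr_t^{-d}$ whenever $|x-z|\le\eps r_t$. This proves the second claim if $|x-y|\le\eps r_t$, and integration in $z$ proves the first claim.

If $|x-y|>\eps r_t$, let $U_1,U_2$ be the balls of radius $a\eps r_t$ about $x,y$. Consider paths that leave $U_1$ by a jump into $U_2$ and then stay in $U_2$. By \eqref{levy} and symmetry,
\begin{align*}
p_U(t,x,y)&\ge\int_0^t\!\!\int_{U_1}\!\int_{U_2}p_{U_1}(s,x,z)J(z,w)p_{U_2}(t-s,w,y)\,dw\,dz\,ds\\
&\ge L_3^{-1}\,t\,j\bigl((1+2a)|x-y|\bigr)\,\P_x(\tau_{U_1}>t)\,\P_y(\tau_{U_2}>t).
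\end{align*}
Now apply the first claim with $a\eps$ in place of $a$.
\end{proof}

\begin{lemma}\label{L:pos}
If $\Omega$ is a class of an open set $U$, then $p_U$ has a positive lower bound on each compact subset of $(0,\infty)\times\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Fix $0<t_0<t_1$ and $x,y\in\Omega$. Choose $x=x_0,\dots,x_n=y$ in $U$, with steps shorter than $1$ if $\beta=\infty$. If $\rho$ and $a$ are small enough, Lemma \ref{L:jump} bounds $p_U(t/n,\cdot,\cdot)$ from below on each $B(x_i,\rho)\times B(x_{i+1},\rho)$, uniformly in $t\in[t_0,t_1]$. By the semigroup property, $p_U$ is bounded below on $[t_0,t_1]\times B(x,\rho)\times B(y,\rho)$. A finite covering completes the proof.
\end{proof}

From now on, fix $R\ge1$ with $D^c\subset B(0,R)$. We call $d=1$, $\beta>0$ the \emph{two-ended case}. In that case the \emph{ends} are $E_+:=(R,\infty)$ and $E_-:=(-\infty,-R)$. In every other case, including $d=1$, $\beta=0$, the only end is $\{|x|>R\}$. The letter $E$ always denotes an end. Each end has a single class, and $\delta_E(x)=|x|-R$ on $E$.

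\begin{prop}\label{P:int}
Fix $a>0$. Then $p_E(t,x,y)\gtrsim\Psi(t,|x-y|)$ for $t\ge1$ and all $x,y\in E$ with $\delta_E(x)\wedge\delta_E(y)\ge ar_t$.
\end{prop}

\begin{proof}
We may assume that $a\le1/3$. For $\beta=0$ the claim is Lemma \ref{L:jump}. Let $\beta>0$ and $r:=|x-y|\vee\sqrt t\ge1$. Since $I(t,r)\le I(t,|x-y|)+1$, it suffices to prove that $p_E(t,x,y)\gtrsim t^{-d/2}e^{-CI(t,r)}$. Lemma \ref{L:jump} gives
\begin{equation}\label{onej}
p_E(t,x,y)\gtrsim t^{-d/2}e^{-Cr^\beta}\qquad\text{if }\beta\le1 .
\end{equation}
Join $x$ to $y$ by a curve of length at most $3r$ on which $\delta_E\ge a\sqrt t$. For $d=1$ take a segment. For $d\ge2$ take a radial segment and an arc of the sphere of radius $|x|\wedge|y|$. Put $k:=81+(M+1)^2/a^2$ and $\eps:=(2k)^{-1/2}$.

Suppose that $r\le\eps t$. Then $n:=\lceil kr^2/t\rceil\le2kr^2/t\le t$, so $r_{t/n}=\sqrt{t/n}$. Equally spaced points $x_0,\dots,x_n$ on the curve satisfy the hypotheses of \eqref{chain}. Hence $p_E(t,x,y)\ge t^{-d/2}e^{-Cr^2/t}$. For $\beta>1$ this is the claim, since $I(t,r)=r^2/t$ here. For $\beta\le1$, combine it with \eqref{onej}.

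Suppose that $r>\eps t$. If $\beta\le1$, then $I(t,r)\ge\eps r^\beta$ and \eqref{onej} suffices. Let $\beta>1$ and $u:=1+\log^+(r/t)$. Then $1\le u\le r$ and $\eps u\le r/t$, so $I(t,r)\ge\eps ru^{1-1/\beta}$. Put
$$n:=\lceil12ru^{-1/\beta}\rceil\le13ru^{-1/\beta},\qquad s:=t/n\in[e^{-u}/13,\,1/\eps].$$
Take equally spaced points $x_0,\dots,x_n$ on the curve, and let $B_i:=B(x_i,a/3)$. For $z\in B_i$ and $w\in B_{i+1}$ we have $|z-w|\le u^{1/\beta}/2$ and $\delta_E(z)\wedge\delta_E(w)\ge2a/3\gtrsim r_s$. By Lemma \ref{L:jump},
$$p_E(s,z,w)\ge c\bigl(1\wedge s\,j(u^{1/\beta})\bigr)\ge e^{-Cu}.$$
For $\beta=\infty$ we used $u^{1/\beta}=1$ and $j(1)=1$. Integration over $B_1\times\dots\times B_{n-1}$ gives $p_E(t,x,y)\ge e^{-Cnu}\ge\exp(-13Cru^{1-1/\beta})$, as required.
\end{proof}

The next lemma shows that the process can approach $D^c$ from far away without first being killed.

\begin{lemma}\label{L:hit}
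There is $N\ge6R$ with the following property. Put
$$A_E:=\{z\in E:2R\le|z|\le N\},\qquad f_E(t,z):=\int_{A_E}p_E(t,w,z)\,dw=\P_z(Y^E_t\in A_E).$$
If $v\in E$, $|v|>N$ and $s:=\Phi(|v|)$, then
$$\int_0^{4s}f_E(u,v)\,du\gtrsim\frac{s\,|v|^{-d}}{\ell(s)} .$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the exit time from $\{z\in E:|z|>N\}$. By Lemma \ref{L:pos}, $\int_1^2f_E(u,w)\,du\gtrsim1$ for $w\in A_E$. Since $2s+2\le4s$, the strong Markov property reduces the lemma to
\begin{equation}\label{hit}
\P_v(\sigma\le2s,\ Y_\sigma\in A_E)\gtrsim s|v|^{-d}/\ell(s).
\end{equation}

Suppose first that there is one end. Take $N=6R$ and $B:=\{|z|\le N\}$. By \eqref{F1},
$$s|v|^{-d}\lesssim\int_s^{2s}\P_v(Y_u\in B)\,du\le\P_v(\sigma\le2s)\sup_w\int_0^{2s}\P_w(Y_u\in B)\,du\lesssim\P_v(\sigma\le2s)\,\ell(s).$$
If $|z|\ge6R$ and $|w|<2R$, then $w':=w+4Rz/|z|$ lies in $A_E$ and $|z-w'|\le|z-w|$. As $j$ is non-increasing, it follows that $\int_{B(0,2R)}J(z,w)\,dw\le L_3^2\int_{A_E}J(z,w)\,dw$. By \eqref{levy},
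$$\P_v(\sigma\le2s,\ |Y_\sigma|<2R)\le L_3^2\,\P_v(\sigma\le2s,\ Y_\sigma\in A_E).$$
The last two displays give \eqref{hit}.

In the two-ended case it is enough to treat $E=E_+$. By \eqref{F1}, there is $c_1>0$ such that $\P_z(Y_{k^2}<z-k)\ge c_1$ for all $z\in\R$ and all real $k\ge1$. Hence, whatever $N$ is,
\begin{equation}\label{exit}
\P_z(\sigma\le k^2)\ge c_1\qquad\text{for }N<z\le N+k .
\end{equation}
In particular, $\P_v(\sigma\le s)\ge c_1$. Moreover, the expected time spent in $[N,N+k]$ before $\sigma$ is at most $k^2/c_1$. Indeed, this time is covered by successive periods of length $k^2$, each starting at the first visit to $[N,N+k]$ after the preceding period. By \eqref{exit}, each period that starts before $\sigma$ is the last such period with conditional probability at least $c_1$. Thus \eqref{levy} gives
$$\P_v(\sigma<\infty,\ Y_\sigma<2R)\le\frac{L_3}{c_1}\sum_{k=1}^\infty k^2\int_{N+k-1-2R}^\infty j(r)\,dr .$$
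Since $\beta>0$, we can fix $N\ge6R$ so large that the right side is at most $c_1/2$. The left side of \eqref{hit} is then at least $c_1/2$, while $s|v|^{-d}/\ell(s)\le1$ by \eqref{ell1}.
\end{proof}

We keep the notation $N$, $A_E$ and $f_E$ for the rest of the paper.

\begin{prop}\label{P:escape}
For $\rho\ge2R$ and $z\in E$ with $\rho\le|z|\le2\rho$,
\begin{equation}\label{esc1}
f_E(\Phi(\rho),z)\gtrsim\frac1{\rho^dV(\rho)} .
\end{equation}
Consequently,
\begin{equation}\label{esc2}
\int_{A_E}\P_w(\tau_E>t)\,dw\gtrsim\frac1{\ell(t)},\qquad t>0 .
\end{equation}
\end{prop}

\begin{proof}
Put $t:=\Phi(\rho)$, and fix $\eps\in(0,1)$ with $8\Phi(2\eps r)\le\Phi(r)$ for all $r$. If $\eps\rho\le N$, then \eqref{esc1} follows from Lemma \ref{L:pos}. Otherwise $t\ge8$, and we let $W:=\{v\in E:\eps\rho\le|v|\le2\eps\rho\}$. For $0<u\le t/2$, Proposition \ref{P:int} gives
$$f_E(t,z)\ge\int_Wf_E(u,v)\,p_E(t-u,v,z)\,dv\gtrsim\rho^{-d}\int_Wf_E(u,v)\,dv .$$
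Integrate over $u\in(0,t/2)$. On $W$ we have $4\Phi(|v|)\le t/2$ and $\Phi(|v|)\asymp t$. So Lemma \ref{L:hit} yields $tf_E(t,z)\gtrsim t\rho^{-d}/\ell(t)$, which is \eqref{esc1}.

The left side of \eqref{esc2} equals $\int_Ef_E(t,z)\,dz$. Hence \eqref{esc2} follows from \eqref{esc1} for $t\ge\Phi(2R)$, and then by monotonicity for smaller $t$.
\end{proof}

\section{Upper bound estimates}

We first check that $\pi_D>0$. Suppose that $\P_w(\tau_D\le1)=0$ for almost every $w$. Since $Y_s$ has a density, for every starting point and every $s>0$ the process would almost surely avoid $D^c$ during $(s,s+1]$. Then $D^c$ would be polar. So $\P_w(\tau_D\le1)>0$ on a set of positive measure, and $\pi_D>0$ follows from \eqref{F1} and $\P_z(\tau_D\le2)\ge\int p(1,z,w)\P_w(\tau_D\le1)\,dw$.

\begin{lemma}\label{L:last}
For all $t>0$, $\ Q(t):=\int_{B(0,N)}\P_w(\tau_D>t)\,dw\lesssim1/\ell(t)$.
\end{lemma}

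\begin{proof}
We may assume that $t\ge3$. For integers $1\le n\le t/3$, let $\Gamma_n$ be the event that $Y$ visits $D^c$ during $(3n,3n+2]$ but not during $(3n+3,3n+3+t]$. These events are disjoint. Under $\P_0$, a visit during $(3n,3n+2]$ has probability at least $\pi_D\P_0(|Y_{3n}|\le1)\gtrsim r_{3n}^{-d}$. At the first hitting time of $D^c$ after $3n$, the process is in $B(0,R)$, and the time remaining until $3n+3$ lies in $[1,3]$. By \eqref{F1}, $p$ is bounded below on $[1,3]\times B(0,R)\times B(0,N)$. The strong Markov property therefore gives $\P_0(\Gamma_n)\gtrsim r_{3n}^{-d}Q(t)$. Summing over $n$, we obtain $1\gtrsim\ell(t)Q(t)$.
\end{proof}

\begin{prop}\label{P:surv}
For all $t>0$ and $x\in D$, $\ \P_x(\tau_D>t)\lesssim h(t,x)$.
\end{prop}

\begin{proof}
Let $\rho\ge2R$ and $s:=\Phi(\rho)$. For each end $E$, the Markov property and \eqref{esc1} give
$$Q(t)\ge Q(s+t)\ge\int_Ef_E(s,z)\P_z(\tau_D>t)\,dz\gtrsim\frac1{\rho^dV(\rho)}\int_{E\cap\{\rho\le|z|\le2\rho\}}\P_z(\tau_D>t)\,dz .$$
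Sum over the ends and over dyadic annuli, and use Lemma \ref{L:last}, which also covers $B(0,2R)$. We get
\begin{equation}\label{avg}
\int_{B(0,\rho)}\P_z(\tau_D>t)\,dz\lesssim\frac{\rho^dV(\rho)}{\ell(t)},\qquad\rho\ge2R,\ t>0 .
\end{equation}
Now take $\rho:=|x|\vee2R$ and $s:=\Phi(\rho)$, so that $V(\rho)\asymp V(|x|)$. If $t\le2s$, then $h(t,x)\asymp1$ and there is nothing to prove. If $t>2s$, then \eqref{F1}, \eqref{avg} and \eqref{ell1} give
\begin{align*}
\P_x(\tau_D>t)&\lesssim\int q(s,|x-z|)\P_z(\tau_D>t/2)\,dz
\lesssim\sum_{k\ge1}\frac{\Phi(\rho)}{(2^k\rho)^d\Phi(2^k\rho)}\int_{B(0,2^k\rho)}\P_z(\tau_D>t/2)\,dz\\
&\lesssim\sum_{k\ge1}\frac{\Phi(\rho)}{\Phi(2^k\rho)}\frac{V(2^k\rho)}{\ell(t)}
\lesssim\frac{V(\rho)}{\ell(t)}\sum_{k\ge1}\Bigl(\frac{\Phi(\rho)}{\Phi(2^k\rho)}\Bigr)^{1/2}.
\end{align*}
The last sum is bounded by \eqref{scal}.
\end{proof}

Put $\Theta(t,x):=t^{-1}\E_x[\tau_D\wedge t]=t^{-1}\int_0^t\P_x(\tau_D>s)\,ds$. This function is non-increasing in $t$, it dominates $\P_x(\tau_D>t)$, and $\Theta(1,x)=\theta(x)$.

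\begin{lemma}\label{L:oneside}
For $t\ge2$ and $x,y\in D$, $\ p_D(t,x,y)\lesssim\Theta(t,x)\Psi(t,|x-y|)$.
\end{lemma}

\begin{proof}
Let $r:=|x-y|$ and $\rho:=R+r_t\asymp r_t$. By the semigroup property,
$$p_D(t,x,y)\le\P_x(\tau_D>t/2)\sup_zp(t/2,z,y)\lesssim\Theta(t,x)\,r_t^{-d}.$$
This settles the case $r\le8\rho$. By Lemma \ref{L:jump},
\begin{equation}\label{far}
\P_z(\tau_D>t)\gtrsim1\qquad\text{for }|z|\ge\rho,
\end{equation}
so the case $|x|\ge\rho$ follows from $p_D\le p$.

Suppose that $|x|<\rho$ and $r>8\rho$. Put $U:=D\cap B(0,\rho)$ and $B:=D\cap B(y,r/2)$. These sets are at distance at least $r/4\ge r_t$ from each other. By the strong Markov property,
$$p_D(t,x,y)=\E_x\bigl[p_D(t-\tau_U,Y_{\tau_U},y);\ \tau_U<t,\ Y_{\tau_U}\in D\bigr].$$
On this event $|Y_{\tau_U}|\ge\rho$. By \eqref{far}, its probability is therefore at most $c\,\P_x(\tau_D>t)\le c\,\Theta(t,x)$. Hence the part of the expectation with $Y_{\tau_U}\notin B$ is at most
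$$c\,\Theta(t,x)\sup\{p(u,z,y):u\le t,\ |z-y|\ge r/2\}.$$
By \eqref{levy} and symmetry, the remaining part equals
$$\E_x\int_0^{\tau_U\wedge t}\!\!\int_BJ(Y_s,z)\,p_D(t-s,z,y)\,dz\,ds\le L_3\,j(r/4)\,t\,\Theta(t,x).$$
Lemma \ref{L:Psi}(3) bounds both parts as required.
\end{proof}

\begin{prop}\label{P:upper}
For $x,y\in D$,
\begin{align}
\P_x(\tau_D>t)\le\Theta(t,x)&\lesssim\theta(x)h(t,x),&&t\ge1,\label{U0}\\
p_D(t,x,y)&\lesssim\theta(x)\theta(y)h(t,x)h(t,y)\Psi(t,|x-y|),&&t\ge4,\label{U1}\\
p_D(t,x,y)&\lesssim h(t,x)h(t,y)\Psi(t,|x-y|),&&t\ge1.\label{U2}
\end{align}
\end{prop}

\begin{proof}
We have $V(|z|)\lesssim V(|x|)+V(|x-z|)$, and $\int q(1,|w|)V(|w|)\,dw<\infty$ by \eqref{ell2}. So for $s\ge4$, Lemma \ref{L:oneside} and Proposition \ref{P:surv} give
$$\P_x(\tau_D>s)=\int_Dp_D(2,x,z)\P_z(\tau_D>s-2)\,dz\lesssim\frac{\theta(x)}{\ell(s)}\int q(1,|x-z|)V(|z|)\,dz\lesssim\frac{\theta(x)V(|x|)}{\ell(s)} .$$
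Also $\int_0^4\P_x(\tau_D>s)\,ds\le4\theta(x)$. Integrating in $s$ and using \eqref{ell1}, we get $\Theta(t,x)\lesssim\theta(x)V(|x|)/\ell(t)$ for $t\ge1$. Since $\Theta(t,x)\le\theta(x)$ as well, \eqref{U0} follows.

For $t\ge4$, the semigroup property, symmetry and Lemma \ref{L:oneside} give
$$p_D(t,x,y)\lesssim\Theta(t/2,x)\Theta(t/2,y)\int\Psi_a(t/2,|x-z|)\Psi_a(t/2,|z-y|)\,dz$$
for some $a>0$. One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, so the integral is at most $c\,\Psi_a(t/2,|x-y|/2)$. This proves \eqref{U1}. Finally, \eqref{U2} follows from \eqref{U1} for $t\ge4$, and from $p_D\le p$ for $1\le t\le4$, where $h\asymp1$.
\end{proof}

In the two-ended case, $\ell(t)\asymp\sqrt t$ and $h(t,x)\asymp1\wedge\bigl((1+|x|)/\sqrt t\bigr)$ for $t\ge1$. In every case, the definitions and Lemma \ref{L:jump} give, for $t\ge1$,
\begin{equation}\label{near}
H(t,x,y)\asymp h(t,x)h(t,y)\asymp\frac{h(t,y)}{\ell(t)}\quad\text{if }|x|\le2R,\qquad\qquad\theta(x)\asymp1\quad\text{if }|x|\ge2R .
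\end{equation}
It thus remains to improve \eqref{U1} for points far out in opposite ends.

\begin{prop}\label{P:crossU}
In the two-ended case, $p_D(t,x,y)\lesssim H(t,x,y)\Psi(t,|x-y|)$ for $t\ge4$, $x\ge2R$ and $y\le-2R$.
\end{prop}

\begin{proof}
Let $n:=\lfloor t\rfloor$ and $u:=t/n\in[1,2]$. By \eqref{F1}, there is $a>0$ such that
$$p(u,z,w)\lesssim e^{-aI(1,|z|)}e^{-aI(1,|w|)}\qquad\text{for }z>0\ge w .$$
Write $p_D(t,x,y)$ as the integral of $\prod_{k=0}^{n-1}p_D(u,z_k,z_{k+1})$ over $z_1,\dots,z_{n-1}\in D$, with $z_0=x$ and $z_n=y$. There is always a $k$ with $z_k>0\ge z_{k+1}$. Hence
\begin{equation}\label{cross}
p_D(t,x,y)\lesssim\sum_{k=0}^{n-1}g_k(x)\,g_{n-1-k}(y),\qquad g_k(v):=\E_v\bigl[e^{-aI(1,|Y_{ku}|)};\ \tau_D>ku\bigr].
\end{equation}

Let $v\in\{x,y\}$ and $s:=k+1\le t$. For $k\ge1$, \eqref{U2} gives $a_1>0$ such that
$$p_D(ku,v,z)\lesssim s^{-1}h(s,v)(1+|z|)\,e^{-a_1I(s,|v-z|)} .$$
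With $a_2:=(a_1\wedge\frac a2)/16$, \eqref{I1} gives $a_1I(s,|v-z|)+\frac a2I(1,|z|)\ge2a_2I(s,|v|)$. Since $(1+|z|)e^{-aI(1,|z|)/2}$ is integrable, we obtain
$$g_k(v)\lesssim s^{-1}h(s,v)e^{-2a_2I(s,|v|)}\lesssim\frac1s\Bigl(1\wedge\frac{|v|}{\sqrt s}\Bigr)e^{-a_2(|v|/\sqrt s)^b}\,e^{-a_2I(t,|v|)} .$$
The second step uses \eqref{I2} and $s\le t$. The same bound is clear for $k=0$.

Sum over dyadic blocks of $s$. Because $\int_0^\infty(1\wedge\xi)e^{-c\xi^b}\xi^{-1}d\xi<\infty$ for every $c>0$, this gives the first of the bounds
$$\sum_{k=0}^{n-1}g_k(v)\lesssim e^{-a_2I(t,|v|)},\qquad\max_{(n-1)/2\le k\le n-1}g_k(v)\lesssim t^{-1}h(t,v)\,e^{-a_2I(t,|v|)} .$$
The second holds because $s\ge t/2$ in that range. In each term of \eqref{cross}, one of the two indices is at least $(n-1)/2$. Therefore
$$p_D(t,x,y)\lesssim t^{-1}\bigl(h(t,x)+h(t,y)\bigr)e^{-a_2(I(t,|x|)+I(t,|y|))},$$
and \eqref{I1} completes the proof.
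\end{proof}

\section{Lower bound estimates}

We first work inside one end. Since $p_E\le p_D$, the upper bounds of Section 3 apply to $E$. They show where the surviving mass in \eqref{esc2} is located.

\begin{lemma}\label{L:survL}
For $t\ge1$ and $x\in E$ with $|x|\ge2R$, $\ \P_x(\tau_E>t)\gtrsim h(t,x)$.
\end{lemma}

\begin{proof}
Let $\rho:=|x|$ and $s:=\Phi(\rho)$. Then $\delta_E(x)\ge\rho/2$, so Lemma \ref{L:jump} covers $t\le s$. Let $t>s$. By \eqref{esc2} at time $s+t$,
\begin{equation}\label{mass}
\int_Ef_E(s,z)\,\P_z(\tau_E>t)\,dz\ge\frac{c_1}{\ell(t)} .
\end{equation}
By \eqref{U2} and Proposition \ref{P:surv},
\begin{equation}\label{both}
f_E(s,z)\lesssim\frac{q(s,|z|)}{V(\rho)},\qquad\P_z(\tau_E>t)\lesssim\frac{V(|z|)}{\ell(t)} .
\end{equation}
For $m\ge2$, let $W:=\{z\in E:\delta_E(z)\ge\rho/m,\ |z|\le m\rho\}$. The set $\{z\in E:\delta_E(z)<\rho/m\}$ lies in $B(0,\rho)$ and has measure at most $c\rho^d/m$. By \eqref{both} and \eqref{ell2}, the contribution of $E\setminus W$ to \eqref{mass} is at most $c_2(m^{-1}+m^{-\alpha_1/2})/\ell(t)$, with $c_2$ independent of $m$. Fix $m$ so that this is at most $c_1/(2\ell(t))$. The first bound in \eqref{both} then yields
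$$\int_W\P_z(\tau_E>t)\,dz\gtrsim\frac{\rho^dV(\rho)}{\ell(t)} .$$
By Proposition \ref{P:int}, $p_E(s,x,z)\gtrsim\rho^{-d}$ on $W$. Hence $\P_x(\tau_E>t)\ge\P_x(\tau_E>s+t)\gtrsim V(\rho)/\ell(t)$.
\end{proof}

\begin{prop}\label{P:end}
For $t\ge3$ and $x,y\in E$ with $|x|\wedge|y|\ge2R$,
$$p_E(t,x,y)\gtrsim h(t,x)h(t,y)\Psi(t,|x-y|).$$
\end{prop}

\begin{proof}
Let $s:=t/3$. For $m\ge1$ and $v\in\{x,y\}$, put
$$W_v:=\{z\in E:\delta_E(z)\ge r_s/m,\ |z-v|\le mr_s\}.$$
Since $r_s\ge1$, the set $\{z\in E:\delta_E(z)<r_s/m\}$ has measure at most $c\,r_s^d/m$. By \eqref{U2} and \eqref{ell2},
$$\int_{E\setminus W_v}p_E(s,v,z)\,dz\le c\,(m^{-1}+m^{-\alpha_1/2})\,h(s,v),$$
with $c$ independent of $m$. By Lemma \ref{L:survL}, we can thus fix $m$ so that $\P_v(Y_s^E\in W_v)\gtrsim h(t,v)$. Proposition \ref{P:int} gives $p_E(s,z,w)\gtrsim\Psi(t,|x-y|)$ on $W_x\times W_y$. Insert these bounds into
\[
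p_E(t,x,y)\ge\int_{W_x}\int_{W_y}p_E(s,x,z)\,p_E(s,z,w)\,p_E(s,y,w)\,dw\,dz .\qedhere
\]
\end{proof}

For points in opposite ends, we add up the contributions of many possible crossing times.

\begin{prop}\label{P:crossL}
In the two-ended case, suppose that $E_+$ and $E_-$ lie in the same class of $D$. Then $p_D(t,x,y)\gtrsim H(t,x,y)\Psi(t,|x-y|)$ for $t\ge16$, $x\ge2R$ and $y\le-2R$.
\end{prop}

\begin{proof}
The two ends play the same role, so we may assume that $x\le|y|$. Let $s:=x^2\wedge(t/4)\ge4$. For each integer $k\in[s,2s]$, consider the event
$$\{\tau_{E_+}>k,\ Y_k\in A_{E_+},\ \tau_D>k+1,\ Y_{k+1}\in A_{E_-},\ Y_u\in E_-\text{ for all }u\in[k+1,t]\}.$$
These events are disjoint, because $k+1$ is the first integer time spent in $E_-$. They are contained in $\{\tau_D>t\}$. By Lemma \ref{L:pos}, $p_D(1,\cdot,\cdot)\gtrsim1$ on $A_{E_+}\times A_{E_-}$. Hence
\begin{equation}\label{sumk}
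p_D(t,x,y)\gtrsim\sum_{s\le k\le2s}f_{E_+}(k,x)\,f_{E_-}(t-k-1,y).
\end{equation}
By Proposition \ref{P:end}, $f_E(u,z)\gtrsim u^{-1}h(u,z)e^{-CI(u,|z|)}$ for $u\ge3$ and $z\in E$ with $|z|\ge2R$. For the values of $k$ in \eqref{sumk}, we have $h(k,x)\asymp1$, $t-k-1\in[t/4,t]$, and
$$I(k,x)\le I(s,x)\le1+I(t/4,x)\le1+64I(t,|y|).$$
So each term is at least $c\,s^{-1}t^{-1}h(t,y)e^{-CI(t,|y|)}$. There are at least $s/2$ terms, and $|y|\le|x-y|$. The claim follows.
\end{proof}

If $\beta=\infty$, distinct classes of $D$ are at distance at least $1$ from each other, so there are only finitely many. By \eqref{levy}, $Y$ then has no jumps of size $1$ or more. Thus, for every $\beta$, the process $Y^D$ stays in its initial class until it is killed.

The next lemma handles points near $D^c$. It needs no regularity of the boundary.

\begin{lemma}\label{L:bdry}
Let $\Omega$ be a class of $D$, and let $S\subset\Omega$ be compact. There is $c>0$ such that $p_D(2,x,y)\ge c\,\theta(x)$ for all $x\in\Omega\cap B(0,2R)$ and $y\in S$.
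\end{lemma}

\begin{proof}
The set $F_0:=\Omega\cap\{2R\le|z|\le3R\}$ is compact, and possibly empty. We choose a compact set $F$ with $F_0\subset F\subset\Omega$ such that
\begin{equation}\label{rate}
\int_FJ(z,w)\,dw\gtrsim1\qquad\text{for }z\in\Omega\cap B(0,2R).
\end{equation}
If $\beta<\infty$, take $F=F_0$. If $\beta=\infty$, cover $\Omega\cap B(0,2R)$ by finitely many balls $B(z_i,1/2)$ with $z_i\in\Omega$. For each $i$, add to $F_0$ a closed ball about $z_i$ that is contained in $\Omega$ and has radius at most $1/2$. Then \eqref{rate} holds because $j\ge1$ on $(0,1]$.

By Lemma \ref{L:pos}, $p_D\gtrsim1$ on $[1,2]\times F\times S$. As $\theta\le1$, this proves the claim for $x\in F$. Now let $x\in U:=(\Omega\cap B(0,2R))\setminus F$, and put $\omega:=\P_x(\tau_U\le1,\ Y_{\tau_U}\in F)$. The strong Markov property gives $p_D(2,x,y)\gtrsim\omega$. By \eqref{levy} and \eqref{rate},
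$$\P_x(\tau_U\le1,\ |Y_{\tau_U}|>3R)\lesssim\E_x[\tau_U\wedge1]\lesssim\omega .$$
If $\tau_U<\tau_D$, then almost surely $Y_{\tau_U}\in\Omega\setminus U\subset F\cup\{|z|>3R\}$. Therefore
\[
\theta(x)\le\E_x[\tau_U\wedge1]+\omega+\P_x(\tau_U\le1,\ |Y_{\tau_U}|>3R)\lesssim\omega .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
It suffices to treat $T=16$. Indeed, for $\lambda>0$ the process $(Y_{\lambda t})$ has jumping kernel $\lambda J$ and satisfies our hypotheses. This time change alters $\theta$, $h$, $H$ and $\Psi$ only through constants, by \eqref{scal}, \eqref{I1} and \eqref{ell1}. So let $t\ge16$.

(1) The upper bounds follow from \eqref{U0}, \eqref{U1}, \eqref{near} and Proposition \ref{P:crossU}. For the lower bounds, let $x,y$ belong to an unbounded class $\Omega$, with $|x|\le|y|$. Note that $\Omega\cap\{|z|>R\}$ is a non-empty union of ends. If $|x|\ge2R$, both lower bounds follow from Lemma \ref{L:survL} and Propositions \ref{P:end} and \ref{P:crossL}.

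Suppose that $|x|<2R$. If $|y|\ge2R$, let $E$ be the end containing $y$. By Lemma \ref{L:bdry} with $S=A_E$ and Proposition \ref{P:end},
$$p_D(t,x,y)\ge\int_{A_E}p_D(2,x,w)\,p_E(t-2,w,y)\,dw\gtrsim\theta(x)\frac{h(t,y)}{\ell(t)}\Psi(t,|x-y|).$$
If $|y|<2R$, let $E$ be any end in $\Omega$. Applying Lemma \ref{L:bdry} at both points, we get
$$p_D(t,x,y)\gtrsim\theta(x)\theta(y)\int_{A_E}\int_{A_E}p_E(t-4,z,w)\,dw\,dz\gtrsim\frac{\theta(x)\theta(y)}{\ell(t)^2}\,r_t^{-d}.$$
By \eqref{near}, these are the required bounds. Similarly, Lemma \ref{L:bdry} and \eqref{esc2} give
$$\P_x(\tau_D>t)\ge\int_{A_E}p_D(2,x,w)\,\P_w(\tau_E>t)\,dw\gtrsim\frac{\theta(x)}{\ell(t)}\asymp\theta(x)h(t,x).$$

When $\beta<\infty$, Lemma \ref{L:pos} has been applied to $D$ only at points with $2R\le|z|\le N$. There we may apply it instead to the smaller set $\{|z|>R\}$. The only other dependence on $D$ is through $\pi_D$ in Lemma \ref{L:last}. This justifies the statement about constants made after the theorem.

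(2) A bounded class $\Omega$ is contained in $\{|z|\le R\}$, and $p_D=p_\Omega$ on $\Omega\times\Omega$. By \eqref{U1}, and by Lemma \ref{L:bdry} with $S$ a closed ball in $\Omega$,
\begin{equation}\label{iu}
p_\Omega(4,x,y)\asymp\theta(x)\theta(y),\qquad x,y\in\Omega .
\end{equation}
Let $(P_t^\Omega)$ be the semigroup of $Y^\Omega$. The operator $P_4^\Omega$ is self-adjoint and Hilbert--Schmidt on $L^2(\Omega)$, and its kernel is positive. So there is a non-zero function $u\ge0$ with $P_t^\Omega u=e^{-\lambda_\Omega t}u$ for all $t$. Taking the version $u=e^{4\lambda_\Omega}P_4^\Omega u$, we get $u\asymp\theta$ on $\Omega$ from \eqref{iu}. Hence
$$p_\Omega(t,x,y)=\int_\Omega p_\Omega(t-4,x,z)\,p_\Omega(4,z,y)\,dz\asymp\theta(y)\,P_{t-4}^\Omega u(x)\asymp e^{-\lambda_\Omega t}\theta(x)\theta(y).$$
Since $p_\Omega\le p\to0$ as $t\to\infty$, we have $\lambda_\Omega>0$.

(3) This holds because $Y^D$ stays in its initial class.
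\end{proof}

\section{Green function estimates}

In this section we assume (R). Then $D^c$ has positive measure, so it is not polar. Write $\delta_x:=1\wedge\delta_D(x)$, $\bar\delta=(\delta_x\delta_y)^{1/2}$, $r=|x-y|$ and
$$k(t):=\Bigl(1\wedge\frac{\delta_x}{t^{1/\alpha}}\Bigr)^{\alpha/2}\Bigl(1\wedge\frac{\delta_y}{t^{1/\alpha}}\Bigr)^{\alpha/2}\Bigl(t^{-d/\alpha}\wedge\frac t{r^{d+\alpha}}\Bigr).$$
We use two consequences of \cite[Theorem 1.2(1)]{KK}, which is valid for all $d\ge1$ and is restated in \cite[Theorem 1.1(1)]{Kim}. There is $\eps>0$ such that, for $0<t\le1$ and $x,y\in D$,
\begin{equation}\label{small}
p_D(t,x,y)\asymp k(t)\quad\text{if }r\le4/5,\qquad\qquad p_D(t,x,y)\lesssim\bar\delta^\alpha\,t^{\eps-1}r^{-d}\quad\text{if }r>4/5 .
\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{C:smooth}]
Theorem \ref{T:main} with $T=1$ and \eqref{small} give $\theta(x)^2\asymp p_D(1,x,x)\asymp\delta_x^\alpha$. The formulas for $h$ follow from \eqref{defh}, because $r_s=s^{1/\alpha_*}$ for $s\ge1$.
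\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:green}]
We first show that, for each fixed $a>0$,
\begin{equation}\label{large}
\int_1^\infty H(t,x,y)\Psi_a(t,r)\,dt\asymp\Lambda .
\end{equation}
If $d>\alpha_*$, then $H\asymp1$. In this case \eqref{large} follows from $\Psi_a\lesssim q$ and from $\Psi_a(t,r)\asymp t^{-d/\alpha_*}$ for $t\ge(1+r)^{\alpha_*}$.

Let $d\le\alpha_*$, so that $\ell(t)\to\infty$. Assume that $|x|\le|y|$, and put $\rho:=1+|y|$ and $s:=\Phi(\rho)$. Suppose first that we are not in the case $d=1$, $\beta>0$, $xy<0$. For $t\ge s$ we have $\Psi_a(t,r)\asymp r_t^{-d}=\ell'(t)$. The integral over $[s,\infty)$ is therefore comparable to
$$V(|x|)V(|y|)\int_s^\infty\frac{\ell'(t)}{\ell(t)^2}\,dt=\frac{V(|x|)V(|y|)}{\ell(s)}\asymp V(|x|)\asymp\Lambda .$$
If $\rho\le2(1+|x|)$, the integral over $[1,s]$ is at most $c\,\ell(s)\lesssim V(|x|)$. Otherwise $r\ge\rho/2$, and by \eqref{ell1} that integral is at most
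$$c\,V(|x|)\,\rho^{-d}\int_1^s\frac{dt}{\ell(t)}\lesssim V(|x|)\frac{s\rho^{-d}}{\ell(s)}\le V(|x|).$$
Now let $d=1$, $\beta>0$ and $xy<0$. Then $\rho-1\le r\le2\rho$. By \eqref{I2}, the integrand is at most $c\,t^{-1}(1\wedge\rho/\sqrt t)e^{-a(\rho/\sqrt t)^b}$. For $t\ge\rho^2$ it is comparable to $\rho t^{-3/2}$. So the integral is comparable to $1$, and \eqref{large} is proved.

By Corollary \ref{C:smooth} and \eqref{large}, $\int_1^\infty p_D(t,x,y)\,dt\asymp\bar\delta^\alpha\Lambda$. If $r>4/5$, then $g$ and $\int_0^1p_D(t,x,y)\,dt$ are both at most $c\,\bar\delta^\alpha r^{-d}\lesssim\bar\delta^\alpha\Lambda$, and the result follows.

Let $r\le4/5$. Then $\int_1^\infty k(t)\,dt\asymp\bar\delta^\alpha\lesssim\bar\delta^\alpha\Lambda$. By \eqref{small}, it suffices to check that $\int_0^\infty k(t)\,dt\asymp g$; this is the computation of \cite{CKS}. If $\delta_x\vee\delta_y\le2r$, then $k(t)\le\bar\delta^\alpha(t^{-1-d/\alpha}\wedge r^{-d-\alpha})$, and the two sides are comparable for $t\ge r^\alpha$. Hence $\int_0^\infty k(t)\,dt\asymp\bar\delta^\alpha r^{-d}\asymp g$. If $\delta_x\vee\delta_y>2r$, then $\delta_x\asymp\delta_y\asymp\bar\delta>r$, because $|\delta_x-\delta_y|\le r$. In this case
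\[
\int_0^\infty k(t)\,dt\asymp r^{\alpha-d}+\int_{r^\alpha}^{\bar\delta^\alpha}t^{-d/\alpha}\,dt+\bar\delta^{\alpha-d}\asymp g .\qedhere
\]
\end{proof}

\end{document}
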